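\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FL}{\mathcal{FL}}
\newcommand{\TC}[1]{\mathcal{FL}^{#1}1\mathrm{TC}}
\newcommand{\TCe}[1]{\mathcal{FL}^{#1}_{=}1\mathrm{TC}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dig}{\mathrm{dig}}
\newcommand{\car}{\mathrm{car}}
\newcommand{\nq}{\mathit{ne}}
\newcommand{\eq}{\mathit{eq}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\route}{\rightsquigarrow}
\newcommand{\NExp}{\textsc{NExpTime}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
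\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\phi}{\varphi}

\title{The Fluted Fragment with Transitive Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fluted fragment with one transitive relation is known to have the finite model property. We prove that it keeps this property when formulas may refer freely both to a binary relation and to its transitive closure. For every $m\geq 2$, satisfiable $m$-variable sentences have models of $m$-tuply exponential size, and satisfiability is $m$-\NExp-complete. With equality, satisfiability and finite satisfiability differ, but both remain $m$-\NExp-complete. With counting quantifiers, both become undecidable, already for two variables.
\end{abstract}

\section{Introduction}

In the \emph{fluted fragment} of first-order logic, $\FL$, the arguments of an atom are always the most recently quantified variables, listed in their order of quantification. The number of variables is unbounded, and quantifiers need no guards. We consider $\FL$ with two distinguished binary predicates, $\fe$ and $\ft$, where $\ft$ must denote the \emph{transitive closure} of $\fe$. Reading $\fe$ as `there is a direct flight', we can write:
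\begin{align}
&\text{From every capital some island can be reached, but not directly}\notag\\
&\forall x_1(\mathrm{capital}(x_1)\to\exists x_2(\mathrm{island}(x_2)\wedge\ft(x_1,x_2)\wedge\neg\fe(x_1,x_2)))\\[1ex]
&\text{From every capital every island can be reached}\notag\\
&\forall x_1(\mathrm{capital}(x_1)\to\forall x_2(\mathrm{island}(x_2)\to\ft(x_1,x_2))).\label{eq:ex}
\end{align}
Every transitive relation is its own closure. Hence the sentences not mentioning $\fe$ form exactly the fluted fragment with one transitive relation. Sentence~\eqref{eq:ex} shows what closure adds. Although universal in form, it demands a path for every \emph{pair} of a capital and an island, and the vertices of these paths may make demands of their own.

The fluted fragment goes back to Quine~\cite{Qui69}, and in its present form to Purdy~\cite{Pur96}. Pratt-Hartmann, Szwast and Tendera~\cite{PST19} showed that satisfiability for its $m$-variable sub-fragment $\FL^m$ is $\lfloor m/2\rfloor$-\NExp-hard and, for $m\geq3$, in $(m-2)$-\NExp. Our starting point is the theorem of Pratt-Hartmann and Tendera~\cite{PT19} that satisfiable $\FL^m$-sentences with one transitive relation have models of $(m+1)$-tuply exponential size. They also proved undecidability for three transitive relations, and for two with equality. In~\cite{PT22} they added equality to the logic with one transitive relation. The finite model property is then lost, but satisfiability is in $m$-\NExp{} and finite satisfiability is in $(m+1)$-\NExp. In~\cite{PT23} they showed that one transitive relation can be decidably combined with counting quantifiers, and that the two-variable case is \textsc{ExpSpace}-hard even without counting.

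Transitive closure is harder to accommodate than transitivity. Decidability is known when closures occur only as guards~\cite{Mic09,BK25}, which excludes~\eqref{eq:ex}, and for the universal two-variable fragment with constants and one closure~\cite{KM12}. Recently Michaliszyn~\cite{Mic26} proved that two-variable first-order logic is decidable with one transitive relation, but undecidable with one transitive closure.

We show that fluted logic tolerates a transitive closure, and we determine the exact cost. Write $\TC{m}$ for $\FL^m$ with $\fe$ and $\ft$, and $\TCe{m}$ for the same logic with equality. For every $m\geq2$ we prove the following.
\begin{itemize}
\item Every satisfiable $\TC{m}$-sentence, and every finitely satisfiable $\TCe{m}$-sentence, has a model of $m$-tuply exponential size (Theorem~\ref{th:upper}).
\item Satisfiability and finite satisfiability are $m$-\NExp-complete for both logics, and the number of exponentials in the size bound is optimal (Corollary~\ref{cor:complete}).
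\item In contrast to~\cite{PT23}, adding the quantifier $\exists^{\leq1}$ makes both problems undecidable (Theorem~\ref{th:count}).
\end{itemize}
Even in the special case of a transitive relation, the first item removes one exponential from the model size in~\cite{PT19} and from the finite satisfiability bound in~\cite{PT22}.

\section{Preliminaries}

Signatures are relational and may contain proposition letters. The sets $\FL^{[k]}$ ($k\geq 0$) are the least sets of formulas such that: (i) $\FL^{[k]}$ contains every atom whose argument list is a suffix of $x_1,\dots,x_k$; (ii) Boolean combinations of formulas of $\FL^{[k]}$ lie in $\FL^{[k]}$; (iii) quantifying $x_{k+1}$ in a formula of $\FL^{[k+1]}$ gives a formula of $\FL^{[k]}$. An $\FL^m$-sentence is a member of $\FL^{[0]}$ with variables among $x_1,\dots,x_m$. Equality, when allowed, has the syntax of a binary predicate. Predicates other than $\fe$, $\ft$ and $=$ are \emph{ordinary}. All structures interpret $\ft$ as the transitive closure of $\fe$. We regard $m\geq2$ as fixed. A bound is \emph{$m$-tuply exponential} if it is a tower of $m$ twos topped by a polynomial.

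We view $\fe$ as the edge relation of a directed graph, possibly with loops. A vertex $a$ \emph{reaches} $b$ if there is a path from $a$ to $b$ with at least one edge; paths may repeat vertices. Write $a\preceq b$ if $a=b$ or $a$ reaches $b$. A \emph{clique} is a strongly connected component. Write $a\prec b$ if $a$ reaches $b$ and they lie in different cliques. The \emph{status} $\st(a,b)$ is $2$ if $(a,b)$ is an edge, $1$ if it is not an edge but $a$ reaches $b$, and $0$ otherwise.

An \emph{$m$-form} is a sentence
\begin{equation}\label{eq:nf}
\forall x_1\cdots x_m\,\delta\ \wedge\ \bigwedge_{i=1}^{s}\forall x_1\cdots x_{m-1}\exists x_m\,\gamma_i\qquad(s\geq1),
\end{equation}
where $\delta$ and the $\gamma_i$ are quantifier-free, and each argument list is a suffix either of $x_1,\dots,x_m$ or of $x_1,\dots,x_{m-1}$.

\begin{lemma}\label{l:nf}
From an $\TCe{m}$-sentence $\phi$ one can compute in polynomial time an $m$-form satisfiable over the same domains. It is equality-free if $\phi$ is.
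\end{lemma}
\begin{proof}
Write $\forall$ as $\neg\exists\neg$. Replace an innermost subformula $\exists x_k\theta$ by a fresh atom $p=p(x_1,\dots,x_{k-1})$, and add the conjuncts $\forall x_1\cdots x_k(\theta\to p)$ and $\forall x_1\cdots x_{k-1}\exists x_k(p\to\theta)$. Repeat until $\phi$ is propositional. In each added conjunct, raise the variable indices by $m-k$ and prefix vacuous universal quantifiers. Finally, merge the universal conjuncts with what remains of $\phi$.
\end{proof}

\section{The decidability of fluted logic with one transitive closure}

We treat two variables without equality, then two variables with equality, and finally reduce $m$ variables to two. In the first two subsections $\psi$ is a $2$-form~\eqref{eq:nf}. We assume it has no proposition letters, as their values can be guessed. A \emph{type} is a truth assignment to the unary predicates of $\psi$. Let $\Pi$ be the set of types, and $K=|\Pi|$. From now on, a \emph{graph} is non-empty and assigns a type $\tp(a)$ to each vertex $a$. A quantity is \emph{small} if it is at most doubly exponential in the length of $\psi$.

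All binary atoms of $\psi$ have arguments $(x_1,x_2)$. Ordinary binary predicates can therefore be interpreted on each \emph{ordered} pair independently.

\subsection{The logic $\TC{2}$}

For an element $a$ of a structure, let $U(a)$ be the set of types of the elements that $a$ reaches. Let $X(a)$ be the set of types $\pi$ such that \emph{every} element of type $\pi$ reaches $a$. The \emph{profile} of $a$ is $\pr(a)=(\tp(a),U(a),X(a))$. Its first two components are the super-type of~\cite{PT19}; information like the third occurs in the records of~\cite{Mic26}. If $a$ reaches $b$, then
\begin{equation}\label{eq:mono}
\{\tp(b)\}\cup U(b)\subseteq U(a)\qquad\text{and}\qquad X(a)\subseteq X(b).
\end{equation}

Identifying elements with equal profiles preserves all paths, but may create paths to witnesses that should be unreachable. We place such witnesses in separate regions, which can be entered only from vertices of certain types. The cyclic choice of witnesses follows~\cite{GKV97}.

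\begin{lemma}\label{l:fmp}
If $\psi$ is equality-free and satisfiable, it has a model of size at most $3sK8^K$.
\end{lemma}
\begin{proof}
Let $\fA\models\psi$. For each realized profile $p$, choose an element $a_p$ with that profile, and elements $w_{p,i}$ such that $\fA\models\gamma_i[a_p,w_{p,i}]$. Let $B$ consist of all tuples $u=(p,Y,c,h)$ where $p$ is a realized profile, $X(a_p)\subseteq Y\subseteq\Pi$, $c\in\Z_3$ and $1\leq h\leq s$. We say that $u$ has profile $p$ and lies in the \emph{region} $(Y,c)$. We write $Y(u)=Y$, and $\tp(u),U(u),X(u)$ for the components of $p$.

A pair $(u,v)$ is a \emph{candidate} if some edge of $\fA$ leads from an element with the profile of $u$ to one with the profile of $v$, and either $u,v$ lie in the same region or $\tp(u)\in Y(v)$. For $u=(p,Y,c,h)$ and $1\leq i\leq s$, put
\[
u_i=(\pr(w_{p,i}),Y',c+1,i),\qquad
Y'=\begin{cases}X(w_{p,i})&\text{if }\st(a_p,w_{p,i})=0,\\ \Pi&\text{otherwise.}\end{cases}
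\]
Thus $u_1,\dots,u_s$ are distinct. The edges of $B$ are all candidates, except the pairs $(u,u_i)$ for which $\st(a_p,w_{p,i})=1$. By~\eqref{eq:mono}, if $u$ reaches $v$, then $\tp(v)\in U(u)$.

We claim that $\st(u,u_i)=\st(a_p,w)$, where $w=w_{p,i}$.
\begin{itemize}
\item If $\st(a_p,w)=2$, then $(u,u_i)$ is a candidate and was not removed.
\item If $\st(a_p,w)=1$, take a path from $a_p$ to $w$. It has an inner vertex. Replace its ends by $u$ and $u_i$, and its inner vertices by vertices with the same profiles in the region $(\Pi,c+2)$. Each step is a candidate which adds $0$ or $2$ to the $\Z_3$-component, whereas removed pairs add $1$. So $u$ reaches $u_i$, and $(u,u_i)$ is not an edge.
\item If $\st(a_p,w)=0$, suppose that $u$ reaches $u_i$. The path enters the region $(X(w),c+1)$ from a vertex whose type lies in $X(w)$. This type also lies in $\{\tp(a_p)\}\cup U(a_p)$. So it is the type of some $b$ with $a_p\preceq b$, and $b$ reaches $w$. This is a contradiction.
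\end{itemize}
The second case also shows that $u$ reaches $v$ for every candidate $(u,v)$.

Next, if $\tp(u)\in X(v)$, then $u$ reaches $v$. Indeed, let $p,q$ be their profiles. There is a path from $a_p$ to $a_q$. By~\eqref{eq:mono}, the profiles of its inner vertices occur in the region of $v$. Since $\tp(u)\in Y(v)$, we obtain a path of candidates from $u$ to $v$.

We now assign to every pair $(u,v)$ from $B$ a pair from $\fA$ with the same types. To $(u,u_i)$ assign $(a_p,w_{p,i})$. To any other edge assign an edge. To any other pair of status $1$ assign a pair of status $1$ or $2$; one exists since $\tp(v)\in U(u)$. To any other pair of status $0$ assign a pair of status $0$; one exists since $\tp(u)\notin X(v)$. Copy the values of all binary predicates from the assigned pair. This adds $\fe$-edges only where there was already a path, so $\ft$ is the transitive closure of $\fe$. As $\psi$ is equality-free, every pair satisfies $\delta$, and $(u,u_i)$ satisfies $\gamma_i$.
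\end{proof}

\subsection{The logic $\TCe{2}$}

With equality one can forbid cycles, and can prevent elements from being duplicated. We first restate satisfiability in terms of graphs.

A status is \emph{permitted} for types $(\pi,\pi')$ if the ordinary binary atoms can be given values making $\delta$ true of two distinct elements with these types and this status. `Permitted for $(a,b)$' means permitted for $(\tp(a),\tp(b))$. Write $\pi\ll\pi'$ if $0$ is not permitted for $(\pi,\pi')$.

A \emph{witness set} for a vertex $a$ is a set $W$ of at most $s$ other vertices with the following property: the ordinary binary predicates can be interpreted on the pairs $(a,w)$, $w\in W\cup\{a\}$, so that all these pairs satisfy $\delta$ and each $\gamma_i$ is satisfied by one of them. This depends only on $\tp(a)$, $\st(a,a)$ and the multiset of pairs $(\tp(w),\st(a,w))$ for $w\in W$.

A \emph{solution} is a graph with a witness set $W(a)$ for each vertex $a$, such that for all distinct $a,b$:
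\begin{description}
\item[(G1)] if $(a,b)$ is an edge, then $2$ is permitted for $(a,b)$;
\item[(G2)] if $a$ reaches $b$, then $1$ or $2$ is permitted for $(a,b)$;
\item[(G3)] if $\tp(a)\ll\tp(b)$, then $a$ reaches $b$.
\end{description}
We call $w\in W(a)$ an \emph{$\ell$-witness} of $a$ if $\st(a,w)=\ell$. It is \emph{internal} if it lies in the clique of $a$, and \emph{external} otherwise.

\begin{lemma}\label{l:sol}
A set is the domain of a model of $\psi$ if and only if it is the vertex set of a solution.
\end{lemma}
\begin{proof}
A model clearly gives a solution. Given a solution, add an edge $(a,b)$ whenever $a\neq b$, $\st(a,b)=1$ and $1$ is not permitted. This affects neither reachability nor any pair $(a,w)$ with $w\in W(a)$. Every pair of distinct vertices now has a permitted status, and the ordinary binary predicates can be filled in pair by pair.
\end{proof}

For transitive relations, cliques were bounded by Szwast and Tendera~\cite{ST18}. Here we must also keep each clique strongly connected, without adding an edge from any vertex to one of its $1$-witnesses. Put $\kappa=K(s+3)^2$.

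\begin{lemma}\label{l:cliques}
If there is a (finite) solution, there is a (finite) solution whose cliques have at most $\kappa$ vertices.
\end{lemma}
\begin{proof}
\emph{Step 1.} In each clique $C$ fix a subset $C_0$ containing $s+1$ vertices of each type, or all of them if there are fewer. For $a\notin C$, let $V$ consist of $W(a)\cap C$ and one vertex of $C$ to which $a$ has an edge, if there is one. Take a type-preserving injection $f\colon V\to C_0$. Replace the edges from $a$ to $C$ by the pairs $(a,f(v))$ such that $v\in V$ and $(a,v)$ was an edge. Replace each $w\in W(a)\cap C$ by $f(w)$. Reachability is unchanged, so we still have a solution. Now the witnesses in $C$ of vertices outside $C$ all lie in $C_0$.

\emph{Step 2.} Treat each clique $C$ with more than one vertex as follows. Fix $\rho\in C$. For each type occurring in $C\setminus\{\rho\}$, choose a vertex of that type in $C\setminus\{\rho\}$ whose distance to $\rho$ is least, and call it a \emph{hub}. For each vertex $d\neq\rho$, inside or outside $C$, that receives an edge from $C$, choose a \emph{parent} in $C$ having an edge to $d$. Do this so that the parent edges inside $C$ form a spanning tree directed away from $\rho$. Let $S$ consist of $\rho$, the hubs, and the parents of the hubs and of their witnesses.

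For $a\in C\setminus S$, let $h$ be the hub of the same type, and $\sigma$ the transposition of $a$ and $h$. Give $a$ the witness set $\sigma(W(h))$. Replace its outgoing edges by edges to $\sigma(d)$, for all edges $(h,d)$, and edges to the vertices whose parent is $a$. Now $a$ is not the parent of itself, of $h$, or of a member of $W(h)$. Hence, for $w\in W(h)\cup\{h\}$, the pair $(a,\sigma(w))$ is an edge exactly when $(h,w)$ is.

New edges join vertices that were already joined by a path. Conversely, every vertex of $C\setminus\{\rho\}$ still has an edge to a vertex whose original distance to $\rho$ was smaller; for vertices outside $S$ this follows from the choice of hubs. Also, all parent edges survive. So $C$ remains strongly connected and has edges to the same outside vertices. Reachability is therefore unchanged, and we still have a solution with the property secured in Step~1.

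\emph{Step 3.} For each such $C$, let $S'$ consist of $C_0$, $S$ and the internal witnesses of members of $S$. No vertex of $C\setminus S'$ is a witness of any vertex. Vertices of $C\setminus S'$ with the same type have the same witnesses, with the same statuses, and agree on whether they have a loop. Identify them, discarding edges between distinct identified vertices. The result is a solution. Since $|S|\leq K(s+3)$, the image of $C$ has at least $2$ and at most $K(s+1)+(s+1)|S|+K\leq\kappa$ vertices.
\end{proof}

Call a clique, and its vertices, \emph{royal} if it contains vertices $a,b$, possibly equal, with $\tp(a)\ll\tp(b)$. These cliques cannot be duplicated; compare the kings of~\cite{GKV97} and the rigid cliques of~\cite{Mic26}. Indeed, if another clique of a solution contained $a',b'$ with $\tp(a)=\tp(a')\ll\tp(b')$, then by (G3) each of the two cliques would reach the other. So there are at most $K$ royal cliques, and no other clique realizes the same set of types as a given royal one.

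A \emph{marking} of a solution is a map $\mu$, constant on cliques, from the vertices to a set of \emph{marks} carrying a transitive relation $\sqsubset$, such that:
\begin{description}
\item[(M1)] if $a\prec b$, then $\mu(a)\sqsubset\mu(b)$;
\item[(M2)] if $\mu(a)\sqsubset\mu(b)$, then $1$ or $2$ is permitted for $(a,b)$, and $\tp(b)\not\ll\tp(a)$;
\item[(M3)] if $w$ is a $0$-witness of $a$, then $\mu(a)\neq\mu(w)$ and $\mu(a)\not\sqsubset\mu(w)$.
\end{description}
The relation $\sqsubset$ need not be irreflexive. The purpose of a marking is that adding edges along $\sqsubset$ never spoils a $0$-witness. A solution is \emph{tidy} if its cliques have at most $\kappa$ vertices and it is equipped with a marking using at most $2^{6K+1}$ marks.

\begin{lemma}\label{l:tidy}
If there is a (finite) solution, there is a (finite) tidy solution.
\end{lemma}
\begin{proof}
Let $A$ be a solution as in Lemma~\ref{l:cliques}. Let $\mathcal P$ consist of the royal cliques and the sets $\tp^{-1}(\pi)$ for $\pi\in\Pi$. Thus $|\mathcal P|\leq2K$. We adapt the sets used in Lemma~\ref{l:fmp}:
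\begin{align*}
I(a)&=\{P\in\mathcal P\mid P\text{ meets the clique of }a\},\\
U(a)&=\{P\in\mathcal P\mid a\prec b\text{ for some }b\in P\},\\
X(a)&=\{P\in\mathcal P\mid b\preceq a\text{ for all }b\in P\}.
\end{align*}
A \emph{region} is a pair $j=(Y_j,c)$ with $Y_j\subseteq\mathcal P$ and $c\in\{0,1\}$. Let $j_0=(\mathcal P,0)$. The vertices of $B$ are the pairs $(a,j)$ such that $X(a)\subseteq Y_j$, and $j=j_0$ if $a$ is royal. The type of $(a,j)$ is $\tp(a)$. There is an edge from $(a,j)$ to $(b,k)$ if $(a,b)$ is an edge of $A$ and either $j=k$, or else $a\prec b$ and $I(a)\cap Y_k\neq\emptyset$.

Paths of $B$ project to paths of $A$, and a path whose projection stays in one clique cannot change region. So the cliques of $B$ are copies of those of $A$, and distinct vertices joined by a path have distinct projections. This gives (G1) and (G2). We claim that, for vertices $(a,j)$ and $(b,k)$,
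\begin{equation}\label{eq:lift}
\text{if }a\prec b\text{ and }I(a)\cap Y_k\neq\emptyset\text{, then }(a,j)\text{ reaches }(b,k).
\end{equation}
Take a path from $a$ to $b$. Lift the vertices in the clique of $a$ to region $j$, the other royal vertices to $j_0$, and the remaining vertices $z$ to $k$. The last is possible since $X(z)\subseteq X(b)\subseteq Y_k$. Steps between cliques that enter $j_0$ are always edges. A step that enters $k$ from another region starts in the clique of $a$, or in a royal clique $R$ with $R\in X(b)\subseteq Y_k$. In both cases it is an edge. This proves~\eqref{eq:lift}.

For (G3), let $(a,j)\neq(b,k)$ and $\tp(a)\ll\tp(b)$. If $a,b$ share a clique, it is royal, so $(a,j)$ and $(b,k)$ share a clique. Otherwise $a\prec b$ and $\tp^{-1}(\tp(a))\in I(a)\cap X(b)$, so~\eqref{eq:lift} applies.

For each $w\in W(a)$, give $(a,j)$ a witness $(w,k)$ as follows. If $w$ is internal, take $k=j$. If $a\prec w$, or $w$ is a royal $0$-witness, take $k=j_0$. Otherwise take $k\neq j$ with $Y_k=X(w)$. Statuses are preserved, by~\eqref{eq:lift} and projection. So $B$ is a solution, and it is finite if $A$ is.

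Put $\mu(a,j)=(I(a),U(a),j)$, and define
\[
(I,U,j)\sqsubset(I',U',k)\iff I'\cup U'\subseteq U\ \text{ and }\ \big(j=k\text{ or }(I\cup U)\cap Y_k\neq\emptyset\big).
\]
This relation is transitive and holds along edges between cliques, giving (M1). If $\mu(a,j)\sqsubset\mu(b,k)$, then $a\prec b'$ for some $b'$ with the type of $b$. So (G2) and (G3) in $A$ give (M2). For (M3), let $(w,k)$ be a $0$-witness of $(a,j)$. If $w$ is royal, its clique belongs to $I(w)$ but not to $I(a)\cup U(a)$. Otherwise $k\neq j$, and $I(a)\cup U(a)$ is disjoint from $Y_k=X(w)$, since a common member would give $a\preceq w$.
\end{proof}

Two cliques of a tidy solution are \emph{similar} if they have the same mark, and some bijection between them preserves types, internal edges and non-edges, and the presence or absence of an edge to each royal vertex outside them. A royal clique is similar only to itself. There are at most $K\kappa$ royal vertices, so the number $Q$ of similarity classes is small. Once a representative of each class has been chosen, we fix such a bijection $a\mapsto a^*$ from every clique onto its representative, taking the identity on the representative itself. Vertices $a,b$ \emph{correspond} if $a^*=b^*$.

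\begin{lemma}\label{l:fin}
If there is a finite solution, there is a small one.
\end{lemma}
\begin{proof}
Let $A$ be a finite tidy solution. Order its cliques linearly, extending $\prec$, and let the last clique in each similarity class be its representative. Call $(a,b)$ a \emph{candidate} if the clique of $a$ strictly precedes that of $b$, $\mu(a)\sqsubset\mu(b)$, and $2$ is permitted for $(a,b)$. Every edge of $A$ between cliques is a candidate. Let $A'$ have the vertices of $A$, its edges inside cliques, and all candidates $(a,b)$ except those for which $b$ is an external $1$-witness of $a^*$. Then $A'$ has the same cliques as $A$, and the following holds.
\begin{quote}
($\dagger$) If $(a',b)$ is an edge of $A'$ between cliques, and $a$ corresponds to $a'$ and lies in an earlier clique, then $(a,b)$ is an edge of $A'$.
\end{quote}

We claim that $a$ reaches $b$ in $A'$ for every candidate $(a,b)$. Use downward induction on the clique of $a$. We may assume that $b$ is an external $1$-witness of $a^*$. A path of $A$ from $a^*$ to $b$ leaves the clique of $a^*$ by an edge $(z,d)$. Since $z=z^*$ and $\st(z,d)=2$, this is an edge of $A'$. By ($\dagger$), the clique of $a$ has an edge to $d$. The rest of the path consists of edges inside cliques and candidates starting in later cliques, so the claim follows. In particular, reachability in $A$ implies reachability in $A'$.

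Let $\mathcal S$ consist of the first and last cliques of every class, and all cliques containing witnesses of vertices of the last ones. Thus $|\mathcal S|\leq Q(2+\kappa s)$. Whenever one member of $\mathcal S$ reaches another in $A'$, choose a connecting path through as few cliques as possible. By ($\dagger$), its cliques other than the final one are pairwise dissimilar, so it visits at most $Q+1$ cliques. Let $B$ be the subgraph of $A'$ induced by these cliques and those of $\mathcal S$. Then $B$ is small, and satisfies (G1). Marks increase in the sense of $\sqsubset$ along paths between cliques, so (M2) gives (G2). By the choice of paths and ($\dagger$), we also have:
\begin{quote}
($\ddagger$) If $a\in B$, the clique of $w$ is in $\mathcal S$, and $a^*\prec w$ in $A$, then $a$ reaches $w$ in $B$.
\end{quote}

As witnesses of $a\in B$, take the external witnesses of $a^*$, together with the vertices of the clique of $a$ that correspond to internal witnesses of $a^*$. The former lie outside the clique of $a$: the $0$-witnesses by (M3), and the others because they come after $a^*$. Their statuses are preserved. For $2$-witnesses this follows from ($\dagger$), for $1$-witnesses from ($\ddagger$) and the definition of $A'$, and for $0$-witnesses from (M3). So we have a witness set for $a$. It also follows that $a$ reaches $b$ in $B$ for every candidate $(a,b)$ with $a,b\in B$.

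It remains to check (G3) for $a,b\in B$ in different cliques with $\tp(a)\ll\tp(b)$. Let $b'$ correspond to $b$ and lie in the first clique of its class. If $a^*$ and $b'$ shared a clique, it would be royal, and so would contain both $a$ and $b$. Hence $a^*\prec b'$ in $A$, and by ($\ddagger$) there is a path from $a$ to $b'$ in $B$. It enters the clique of $b'$ by an edge $(z,d')$. Let $d$ be the vertex corresponding to $d'$ in the clique of $b$. Then $(z,d)$ is a candidate, so $a$ reaches $b$ in $B$.
\end{proof}

To describe infinite solutions we use certificates. Consider a finite graph with no edges between distinct cliques, together with a further set of ordered pairs of vertices, called \emph{links}. Write $a\route b$ if some path from $a$ to $b$ consists of edges and at least one link. This relation is transitive, and depends only on the cliques of $a$ and $b$. For vertices in the same clique, status is computed in the graph, ignoring links. For $a,b$ in different cliques, let the status be $2$ if $(a,b)$ is a link, $1$ if it is not a link but $a\route b$, and $0$ otherwise. These data form a \emph{certificate} if:
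\begin{description}
\item[(C1)] $2$ is permitted for all links and all edges other than loops; and $1$ or $2$ is permitted for $(a,b)$ whenever $a\route b$, or $a,b$ are distinct vertices of one clique;
\item[(C2)] if $\tp(a)\ll\tp(b)$, then $b\not\route a$, and either $a\route b$ or $a,b$ share a clique;
\item[(C3)] every vertex has a witness set, with respect to the statuses just defined.
\end{description}

\begin{lemma}\label{l:tocert}
If there is a solution, there is a small certificate.
\end{lemma}
\begin{proof}
Let $A$ be a tidy solution, with arbitrary representatives. An \emph{index} is a pair $(\tau,\varepsilon)$ consisting of a \emph{tag} $\tau$ and a \emph{parity} $\varepsilon\in\Z_2$. A tag is either the symbol $\circ$ or a pair $(p,w)$ with $p=p^*$ and $w\in W(p)$. Take a copy $\{p_z\mid p\in C\}$ of every representative $C$ for every index $z$. For royal $C$, identify all these copies, and regard the result as having index $(\circ,0)$. The graph so obtained is small.

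For $u=p_{(\tau,\varepsilon)}$ and $w\in W(p)$, put $u[w]=w_{(\tau,\varepsilon)}$ if $w$ is internal, and $u[w]=(w^*)_{((p,w),\varepsilon+1)}$ if $w$ is external. For fixed $u$ these vertices are distinct, and those of the second kind lie outside the clique of $u$. The \emph{candidates} are the pairs $((a^*)_z,(b^*)_{z'})$, for all edges $(a,b)$ of $A$ with $a\prec b$ and all indices $z,z'$. The links are all candidates except the pairs $(u,u[w])$ where $w$ is an external $1$-witness.

We show that $u\route u[w]$ when $u=p_{(\tau,\varepsilon)}$ and $w$ is an external $1$-witness of $p$. Take a path from $p$ to $w$ in $A$. Using $a\mapsto a^*$, map its first clique onto the clique of $u$, its last onto the clique of $u[w]$, and the others onto copies with index $(\circ,\varepsilon+1)$. Suppose that the image of some edge $(a,b)$ of the path, with $a\prec b$, is a removed candidate.
\begin{itemize}
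\item If $b$ is royal, this means that $b$ is a $1$-witness of $a^*$. But $(a^*,b)$ is an edge, by the definition of similarity.
\item If $b$ is not royal, its image cannot have tag $\circ$. So $b$ lies in the last clique, and its image has index $((p,w),\varepsilon+1)$. The removed pair must then be $(p_{(\tau',\varepsilon)},u[w])$ for some $\tau'$. Thus $b=w$ and $a^*=p$. Since $(p,w)$ is not an edge, $a\neq a^*$. So $a$ lies in a non-royal intermediate clique, and its image has parity $\varepsilon+1$, not $\varepsilon$.
\end{itemize}
Both cases are impossible, so $u\route u[w]$. Consequently $u\route v$ for every candidate $(u,v)$.

Give $p_z$ the mark of $p$. By (M1), $u\route v$ implies $\mu(u)\sqsubset\mu(v)$. With (G1), (G2) and (M2), this gives (C1) and the first part of (C2). With (M3) and the preceding paragraph, it gives $\st(u,u[w])=\st(p,w)$ for all $w\in W(p)$, and hence (C3). Finally, let $p_z$ and $q_{z'}$ lie in different cliques, with $\tp(p)\ll\tp(q)$. Then $p$ and $q$ lie in different cliques of $A$, since royal cliques have only one copy. So $p\prec q$. A path from $p$ to $q$ maps to a path of edges and candidates from $p_z$ to $q_{z'}$, whence $p_z\route q_{z'}$.
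\end{proof}

\begin{lemma}\label{l:fromcert}
If there is a certificate, there is a solution.
\end{lemma}
\begin{proof}
By (C2), no royal vertex $a$ of the certificate satisfies $a\route a$. Call a link $(a,b)$ \emph{reversible} if $b\route a$. Neither end of a reversible link is royal.

Take as vertices the pairs $(a,q)$ with $q\in\Q$, where $q=0$ if $a$ is royal; the type of $(a,q)$ is $\tp(a)$. Each edge $(a,b)$ gives edges from $(a,q)$ to $(b,q)$. Each link $(a,b)$ gives edges from $(a,q)$ to $(b,q')$, for all $q<q'$ if it is reversible, and for all $q,q'$ otherwise. We claim that a path from $(a,q)$ to $(b,q')$ using a link exists if and only if
\[
a\route b\quad\text{and}\quad(q<q'\text{ or }b\not\route a).
\]
If such a path exists and $b\route a$, then all its links are reversible, so $q<q'$. Conversely, take a path witnessing $a\route b$, whose links lead through cliques $C_0,\dots,C_r$. We need rationals $q=q_0,q_1,\dots,q_r=q'$ that increase across reversible links and vanish at royal cliques. If all the links are reversible, then $b\route a$, so $q<q'$, and we use the density of $\Q$. Otherwise the irreversible links cut the sequence into at least two stretches, with each royal clique forming a stretch by itself. Each stretch has at most one prescribed value, so the $q_i$ can be chosen. This proves the claim.

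In particular, no path using a link returns to the copy of a clique in which it started. So statuses inside each copy are as in the certificate. Conditions (G1) and (G2) follow from (C1). Condition (G3) follows from (C2) and the claim, since royal cliques have one copy. For each witness $w$ of $a$, give $(a,q)$ the witness $(w,q)$ if $w$ is internal, $(w,0)$ if $w$ is external and royal, and $(w,q+1)$ otherwise. By the claim, statuses are preserved; for royal $w$, note that $a\route w$ implies $w\not\route a$.
\end{proof}

\subsection{The logics $\TC{m}$ and $\TCe{m}$ for $m\geq2$}

As in~\cite{PST19,PT19,PT22}, we remove one variable at a time. The following version of the argument leaves the domain and the graph untouched.

\begin{lemma}\label{l:elim}
Let $m\geq3$. From an $m$-form $\psi$ one can compute in exponential time an $(m-1)$-form $\psi'$ satisfiable over the same domains. It is equality-free if $\psi$ is.
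\end{lemma}
\begin{proof}
Add $s$ fresh predicates of arity $m-1$ to those occurring in $\psi$. Let $\sigma,\tau$ range over truth assignments to the predicates of arity less than $m$, including $\fe$, $\ft$ and $=$ if they occur. An $(m-1)$-tuple \emph{realizes} the assignment obtained by evaluating each predicate on the suffix of the appropriate length. We identify an assignment with the corresponding conjunction of literals in $x_1,\dots,x_{m-1}$. Let $\nu$ range over truth assignments to the $m$-ary predicates, all of which are ordinary.

The values of $\delta$ and $\gamma_i$ at $a_1\cdots a_m$ are functions $\delta(\sigma,\tau,\nu)$ and $\gamma_i(\sigma,\tau,\nu)$ of the assignments realized by $a_1\cdots a_{m-1}$, by $a_2\cdots a_m$ and by the whole tuple. Let $D(\sigma)$ be the set of $\tau$ such that $\delta(\sigma,\tau,\nu)$ holds for some $\nu$. Let $G(\sigma)$ be the set of tuples $\bar\tau=(\tau_1,\dots,\tau_s)$ for which there are $\nu_1,\dots,\nu_s$ such that all $\delta(\sigma,\tau_i,\nu_i)$ and $\gamma_i(\sigma,\tau_i,\nu_i)$ hold, and $\nu_i=\nu_j$ whenever $\tau_i=\tau_j$. Take new $(m-2)$-ary predicates $q_{\sigma,\bar\tau}$ for $\bar\tau\in G(\sigma)$, and let $\psi'$ be the conjunction of all sentences
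\begin{align*}
&\textstyle\forall x_1\cdots x_{m-1}\big(\sigma\to\bigvee_{\bar\tau\in G(\sigma)}q_{\sigma,\bar\tau}(x_2,\dots,x_{m-1})\big),\\
&\textstyle\forall x_1\cdots x_{m-1}\big(q_{\sigma,\bar\tau}(x_1,\dots,x_{m-2})\to\bigvee_{\tau\in D(\sigma)}\tau\big),\\
&\forall x_1\cdots x_{m-2}\exists x_{m-1}\big(q_{\sigma,\bar\tau}(x_1,\dots,x_{m-2})\to\tau_i\big)\qquad(1\leq i\leq s).
\end{align*}

Take a model of $\psi'$. For each $(m-1)$-tuple $a\bar b$, realizing $\sigma$ say, choose $\bar\tau$ such that $q_{\sigma,\bar\tau}(\bar b)$ holds, and associated $\nu_1,\dots,\nu_s$. Interpret the $m$-ary predicates on $a\bar bc$ by $\nu_i$ if $\bar bc$ realizes $\tau_i$, and otherwise by any $\nu$ making $\delta$ true. This gives a model of $\psi$.

Conversely, take a model of $\psi$. For each $(m-2)$-tuple $\bar b$, classify the elements $c$ by the values of the old predicates on the suffixes of $\bar bc$. Interpret the $s$ fresh predicates so that, as $c$ ranges over a class of cardinality $k$, the tuples $\bar bc$ realize at least $\min(k,s)$ assignments. Suppose $a\bar b$ realizes $\sigma$ and has witnesses $c_1,\dots,c_s$. Choose $c_i'$ in the class of $c_i$ so that the assignments $\tau_i$ realized by $\bar bc_i'$ satisfy $\tau_i\neq\tau_j$ whenever $c_i\neq c_j$. Then $\bar\tau\in G(\sigma)$, as shown by the assignments $\nu_i$ of the tuples $a\bar bc_i$. Make $q_{\sigma,\bar\tau}(\bar b)$ true in just the cases arising in this way. This gives a model of $\psi'$.
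\end{proof}

\begin{theorem}\label{th:upper}
Let $m\geq2$. Every satisfiable $\TC{m}$-sentence, and every finitely satisfiable $\TCe{m}$-sentence, has a model of at most $m$-tuply exponential size. The satisfiability and finite satisfiability problems for $\TCe{m}$ are in $m$-\NExp.
\end{theorem}
\begin{proof}
Lemma~\ref{l:nf} and $m-2$ applications of Lemma~\ref{l:elim} give a $2$-form $\psi$ of $(m-2)$-tuply exponential length, satisfiable over the same domains as the input. The size bounds follow from Lemmas~\ref{l:fmp}, \ref{l:sol} and~\ref{l:fin}. For finite satisfiability, guess and check a small model of $\psi$. By Lemmas~\ref{l:sol}, \ref{l:tocert} and~\ref{l:fromcert}, $\psi$ is satisfiable if and only if it has a small certificate. This too can be guessed, and checked by exhaustive search, in time doubly exponential in the length of $\psi$.
\end{proof}

\section{A matching lower bound}

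Put $N_0=n$ and $N_{j+1}=2^{N_j}$. A \emph{tiling system} consists of a finite set $\mathcal C$ of tiles and relations $\mathcal C_H,\mathcal C_V\subseteq\mathcal C^2$. A \emph{tiling} of $\N^2$ or of a torus $\Z_k^2$ assigns tiles to points so that the tiles at $(p,q)$ and $(p+1,q)$ are related by $\mathcal C_H$, and those at $(p,q)$ and $(p,q+1)$ by $\mathcal C_V$. The following problem is $m$-\NExp-hard: given a tiling system, a tile $C_0$ and $n\geq1$ in unary, decide whether some tiling of $\Z_{N_m}^2$ uses $C_0$. (See~\cite[Sec.~6.1]{BGG97}; the initial condition used there can be built into the tiles.) We reduce this problem to satisfiability for $\TC{m}$.

In universal sentences we allow atoms whose arguments form any interval of the quantified variables, as in the forward fragment (see~\cite{BK25}). This is harmless. An atom $p(\bar x)$, where $\bar x$ is followed in the quantifier prefix by $\bar y$, can be replaced by a fresh atom $p'(\bar x\bar y)$, subject to the two fluted axioms $\forall\bar x(\pm p(\bar x)\to\forall\bar y\,{\pm p'}(\bar x\bar y))$.

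\subsection{Large numbers}

A $k$-ary \emph{register of level $j$} is a collection of ordinary predicates encoding a function from $k$-tuples of elements to $[0,N_j)$. Following~\cite{PST19}, we store each binary digit twice, so that it can be read from the left and from the right. To spend only one variable per level, we test values for inequality, which is certified by a position at which they differ. The same device underlies the colour reduction of Cole and Vishkin~\cite{CV86}.

A requirement on registers and predicates can be \emph{imposed} if we can compute, in time polynomial in $n$, equality-free $\FL^m$-axioms with two properties. First, the requirement holds in every model of the axioms. Second, any functions and predicates meeting it, on a domain with at least $N_{m-2}$ elements, are encoded in a model of the axioms on that domain. The axioms will share unary registers $v_j$ of level $j$, for $1\leq j\leq m-2$, which are forced to be surjective. In the second property these may be any surjections. All other auxiliary predicates are fresh, so requirements can be combined.

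\begin{lemma}\label{l:reg}
Let $j,k\geq1$ and $j+k\leq m$. The following requirements on registers of level $j$ can be imposed.
\begin{description}
\item[(R1)] A $k$-ary register encodes a well-defined function.
\item[(R2)] For $k$-ary $R,S$: an atom $\nq(y_0\cdots y_k)$ implies $R(y_0\cdots y_{k-1})\neq S(y_1\cdots y_k)$.
\item[(R3)] For unary $R$ and $k$-ary $S$: always $S(x_1\cdots x_k)=R(x_1)$. Likewise with $R(x_k)$.
\item[(R4)] A unary predicate holds of $x$ exactly when a fixed finite automaton accepts the values of given unary registers at $x$, read in parallel from the least significant digit.
\item[(R5)] For unary $R,S$, provided $j\leq m-2$: an atom $\eq(xy)$ implies $R(x)=S(y)$.
\end{description}
\end{lemma}

By (R2), an equation $R(y_0\cdots y_{k-1})=S(y_1\cdots y_k)$ may be used as a \emph{premise} of a universal implication: we write $\neg\nq(y_0\cdots y_k)$ in its place. We do so without further comment.

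\begin{proof}
We use induction on $j$. A register of level $1$ consists of $n$ predicates of arity $k$, one for each digit. All the requirements are then Boolean conditions on at most $k+1$ variables, or two variables for (R5). For (R4), use unary predicates recording the state at each position.

Suppose the lemma holds at level $j\leq m-2$. Take unary registers $v_j,v_j^+$ of level $j$. Impose $v_j^+=v_j+1 \bmod N_j$ by (R4), and $\forall x\exists y\,(v_j^+(x)=v_j(y))$ by (R5). Then $v_j$ is surjective.

Let $j+1+k\leq m$. By (R3), there are $(k+1)$-ary registers $F,L$ of level $j$ holding the value of $v_j$ at the first and last argument, respectively. A $k$-ary register $R$ of level $j+1$ consists of two $(k+1)$-ary predicates $R^\inn,R^\out$, with the axiom
\[
\forall w\bar xz\,\big(F(w\bar x)=L(\bar xz)\to(R^\inn(w\bar x)\leftrightarrow R^\out(\bar xz))\big).
\]
This uses $k+2\leq m$ variables. For each $i<N_j$, the atoms $R^\inn(w\bar x)$ and $R^\out(\bar xz)$ with $v_j(w)=v_j(z)=i$ thus have a common truth value. We take it as the $i$th digit of $R(\bar x)$. This gives (R1).

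For (R2), write $\bar y=y_0\cdots y_k$. Take a $(k+1)$-ary register $P$ of level $j$ and a $(k+1)$-ary predicate $d$, with the axioms
\begin{align*}
&\forall w\bar y\,\big(\nq(\bar y)\wedge F(wy_0\cdots y_{k-1})=P(\bar y)\to(R^\inn(wy_0\cdots y_{k-1})\leftrightarrow d(\bar y))\big),\\
&\forall\bar yz\,\big(\nq(\bar y)\wedge P(\bar y)=L(y_1\cdots y_kz)\to(S^\out(y_1\cdots y_kz)\leftrightarrow\neg d(\bar y))\big).
\end{align*}
These say that, if $\nq(\bar y)$ holds, the two values have digits $d(\bar y)$ and $\neg d(\bar y)$ at position $P(\bar y)$. Suitable $P(\bar y)$ and $d(\bar y)$ exist exactly when the values differ.

For (R3), use $\forall w\bar x(S^\inn(w\bar x)\leftrightarrow R^\inn(wx_1))$ or $\forall\bar xz(S^\out(\bar xz)\leftrightarrow R^\out(x_kz))$.

For (R4), take the automaton to be deterministic. Use further unary registers of level $j+1$ whose $i$th digits encode the state before position $i$ is read. Two-variable axioms fix the state at position $0$, and determine the unary predicate from the state and input at position $N_j-1$. These positions are recognized by (R4) at level $j$. For the transitions, take binary registers of level $j$ with $F^+(wx)=v_j^+(w)$ and $L(xz)=v_j(z)$. Require, for all $w,x,z$ with $v_j(w)\neq N_j-1$ and $F^+(wx)=L(xz)$, that the state read at $xz$ results from the state and input read at $wx$.

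For (R5), we have $j+1\leq m-2$, so there is a binary register $T$ of level $j+1$ with $T(xy)=R(x)$. Use $\forall xyz(\eq(xy)\to(T^\out(xyz)\leftrightarrow S^\out(yz)))$.

Each requirement at level $j+1$ uses boundedly many at level $j$. As $m$ is fixed, the axioms have polynomial size.
\end{proof}

\subsection{The reduction}

\begin{theorem}\label{th:lower}
For every $m\geq2$, the satisfiability problem for $\TC{m}$ is $m$-\NExp-hard.
\end{theorem}
\begin{proof}
Let $N=N_{m-1}$, so that the torus has side $2^N$. Take unary registers $\alpha,\beta$ of level $m-1$, and call $\alpha(x)$ the \emph{address} of $x$. We build a left and a right forest, each with $N$ levels, whose branches spell the points of the torus. We then demand a path from every left leaf to every right leaf. The vertices of this path will check the tiles on the two leaves.

Each element has exactly one \emph{sort}. On each side, left and right, there is a sort of \emph{nodes}, a sort of \emph{sentries}, and a sort of \emph{$b$-goals} for each $b\in\{0,1\}^2$. Sentries and goals are called \emph{anchors}. For each anchor sort $S$ there is a sort of \emph{$S$-generators}. Finally, there are three sorts $Z_1,Z_2,Z_3$ of \emph{testers}. A \emph{leaf} is a node with address $N-1$. Unary predicates give each element $x$ values $\dig(x),\car(x)\in\{0,1\}^2$, for `digits' and `carries'. Operations on these pairs are componentwise. Our sentence has the following groups of conjuncts.

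\medskip\noindent(1) \emph{Edges.} The only edges allowed are:
\begin{itemize}
\item from an $S$-generator to an $S$-generator or an element of sort $S$;
\item from a left sentry to a left node, and from a left node to a left node or left goal;
\item from a right goal to a right node, and from a right node to a right node or right sentry;
\item from a left leaf to $Z_1$, from $Z_1$ to $Z_2$, from $Z_2$ to $Z_3$, and from $Z_3$ to a right leaf.
\end{itemize}

\noindent(2) \emph{Anchors.} On each anchor sort $S$, the pair $(\alpha,\beta)$ takes every value in $[0,N)^2$.

For $m=2$, this pair consists of $2n$ bits. We say that $S$ is non-empty, and that every element of $S$ has a witness in $S$, along an ordinary binary predicate, with the cyclically next value. For $m\geq3$, put $j=m-2$ and grow a tree, much as in~\cite{Lad77}. For each $b$, some $S$-generator has $v_j=0$ and $\dig=b$. An $S$-generator $x$ with $v_j(x)<N_j-1$ reaches, for each $b$, an $S$-generator $y$ with $v_j(y)=v_j^+(x)$ and $\dig(y)=b$; this uses (R5). An $S$-generator with $v_j=N_j-1$ reaches an element of $S$. Finally, take binary registers with $F(xy)=v_j(x)$ and $L(yz)=v_j(z)$. We require that, whenever an $S$-generator $x$ reaches an element $y$ of $S$ and $F(xy)=L(yz)$, the pair $(\alpha^\out(yz),\beta^\out(yz))$ equals $\dig(x)$. Any sequence of $N_j$ digit pairs is spelled by a chain of generators, and hence by the anchor at its end.

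\medskip\noindent(3) \emph{The left forest.} All sorts in this group are left sorts.
\begin{enumerate}
\item[(a)] For each $b$, some node has address $0$, $\dig=b$ and $\car=(1,1)$.
\item[(b)] If a node $x$ has an edge to a node or goal $y$, their addresses have opposite parities. If $y$ is a node, then $\car(y)=\car(x)\wedge\dig(x)$. If $y$ is a $b$-goal, then $\dig(x)=b$.
\item[(c)] A sentry $g$ reaches every node with address $\alpha(g)$. If $\beta(g)<\alpha(g)$, it reaches no node with address $\beta(g)$. If $\beta(g)+1<\alpha(g)$, it reaches no goal with address $\beta(g)$.
\item[(d)] A node that is not a leaf reaches every goal with the same address.
\end{enumerate}

\noindent(4) \emph{The right forest.} Group (3) holds for the right sorts, with the directions of edges and of reachability reversed.

\medskip\noindent(5) \emph{Tests.} Let $d_1=(0,0)$, $d_2=(1,0)$ and $d_3=(0,1)$. Let $\mathcal R_1$ be equality of tiles, $\mathcal R_2=\mathcal C_H$ and $\mathcal R_3=\mathcal C_V$. Each leaf bears one tile. Each tester $z$ bears one pair of tiles $(C,C')$ and two values $u(z),u'(z)\in\{0,1\}^2$.
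\begin{enumerate}
\item[(a)] Every left leaf reaches every right leaf. A left leaf with $\car\wedge\dig=(1,1)$ bears $C_0$.
\item[(b)] Testers joined by an edge bear the same pair. If a tester bears $(C,C')$, then any left leaf adjacent to it bears $C$, and any right leaf adjacent to it bears $C'$.
\item[(c)] If a tester $z$ of sort $Z_k$ has $u(z)=u'(z)$, its pair of tiles lies in $\mathcal R_k$.
\item[(d)] If a left node $x$ reaches a tester $z$ of sort $Z_k$ with the same address, then $u(z)=\dig(x)\oplus(d_k\wedge\car(x))$. If a tester $z$ reaches a right node $y$ with the same address, then $u'(z)=\dig(y)$.
\end{enumerate}

In groups (1) and (3)--(5), numerical conditions on a single element are covered by (R4), and equations between registers of two elements occur only as premises. So we obtain an $\TC{m}$-sentence in polynomial time. We show that it is satisfiable if and only if the required tiling exists.

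\medskip
($\Rightarrow$) Take a model, and consider the left sorts. Addresses strictly increase along any edge from a node $x$ to a node $y$. Indeed, they differ by (3b); and if $\alpha(y)<\alpha(x)$, a sentry with values $(\alpha(x),\alpha(y))$ reaches $x$ and hence $y$, contrary to (3c).

Let $x$ be a node with address $i<N-1$, and $y$ a $b$-goal with address $i$. By (3d) and (1), there is a path $x=x_0,\dots,x_r,y$ in which all the $x_h$ are nodes. By parity, $r\geq1$. Also $\alpha(x_r)\leq i+1$, since otherwise a sentry with values $(\alpha(x_r),i)$ violates (3c). So $r=1$, and $x$ has an edge to a node with address $i+1$ and digits $b$. The mirror statements hold on the right.

For each point $P\in\Z_{2^N}^2$, we can therefore choose on each side a branch of nodes with addresses $0,\dots,N-1$, starting as in (3a), whose digits spell the two coordinates of $P$. Let $f(P)$ and $f'(P)$ be the tiles on the left and right leaves. For the node $x$ with address $i$ on the left branch, $\dig(x)\oplus(d_k\wedge\car(x))$ is the $i$th digit pair of $P+d_k$.

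Consider a path from the left leaf chosen for $P$ to the right leaf chosen for $P+d_k$. By (1) and the monotonicity of addresses, its inner vertices are exactly three testers $z_1,z_2,z_3$. All nodes of the left branch reach $z_k$, and $z_k$ reaches all nodes of the right branch. By (5d), both $u(z_k)$ and $u'(z_k)$ equal the digit pair of $P+d_k$ at position $\alpha(z_k)$. By (5b) and (5c), $(f(P),f'(P+d_k))\in\mathcal R_k$. The case $k=1$ gives $f=f'$, and the other two show that $f$ is a tiling. By (5a), $f(-1,-1)=C_0$.

\medskip
($\Leftarrow$) Take a tiling $f$, shifted so that $f(-1,-1)=C_0$. The left nodes are the non-empty words over $\{0,1\}^2$ of length at most $N$. The address of a word is its length minus one, $\dig$ is its last letter, and $\car$ is the conjunction of its other letters. Each word has edges to its one-letter extensions. Take one anchor of each sort for each value of $(\alpha,\beta)$. A left sentry has edges to all left nodes with its address. A left node with address $i+1$ and digits $b$ has edges to all left $b$-goals with address $i$. Thus a left sentry with address $i$ reaches no left node with address below $i$, and no left goal with address below $i-1$. Build the right side symmetrically. The leaves spelling $P$ bear $f(P)$.

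Join each left leaf $P$ to each right leaf $P'$ by a path of three new testers bearing $(f(P),f(P'))$. As the address of the $k$th tester, take a position at which $P+d_k$ and $P'$ differ, or $0$ if they are equal. Let $u$ and $u'$ be their digit pairs at that position. The only nodes that reach this tester, or are reached by it, lie on the two branches. So (5) holds.

For $m\geq3$, add for each anchor sort $S$ a complete $4$-ary forest of $S$-generators with $N_{m-2}$ levels, on which $v_{m-2}$ is the depth. Each branch ends with an edge to the anchor it spells. No anchor reaches an anchor of its own sort, so the conjuncts of (2) hold. Choose all unspecified values arbitrarily, keeping each $v_j$ surjective, and apply Lemma~\ref{l:reg}.
\end{proof}

\begin{corollary}\label{cor:complete}
For every $m\geq2$, the satisfiability and finite satisfiability problems for $\TC{m}$ and $\TCe{m}$ are $m$-\NExp-complete. The size bound in Theorem~\ref{th:upper} cannot be replaced by an $(m-1)$-tuply exponential one.
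\end{corollary}
\begin{proof}
Combine Theorems~\ref{th:upper} and~\ref{th:lower}; for $\TC{m}$, the two problems coincide. An $(m-1)$-tuply exponential size bound would put satisfiability for $\TC{m}$ in $(m-1)$-\NExp, contradicting the nondeterministic time hierarchy theorem.
\end{proof}

\section{Fluted logic with transitive closure and counting}

We now allow the quantifier $\exists^{\leq1}$ (`there is at most one') wherever $\exists$ is allowed. We use the theorem of Berger and of Gurevich and Koryakov that the tiling systems which tile some torus are recursively inseparable from those which do not tile $\N^2$; see~\cite[Sec.~3.1]{BGG97}.

\begin{theorem}\label{th:count}
The satisfiability and finite satisfiability problems for $\TC{2}$ extended with $\exists^{\leq1}$ are undecidable, even if all ordinary predicates are unary.
\end{theorem}
\begin{proof}
Fix a tiling system. Partition the domain into non-empty sorts: \emph{cells}, \emph{pointers}, \emph{testers}, \emph{handles}, two sorts of \emph{roots}, and four sorts $H_0,H_1,V_0,V_1$ of \emph{lines}. We require the following.
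\begin{enumerate}
\item[(1)] Edges lead only from first roots to pointers, from second roots to handles, from handles to testers, from testers to pointers and cells, from pointers to cells, and from cells to lines.
\item[(2)] A cell has exactly one edge to each sort of line. A pointer has exactly one edge to a cell. A tester has exactly one edge to a pointer and exactly one to a cell. A handle reaches exactly one pointer.
\item[(3)] Every first root reaches every cell, every second root reaches every pointer, and every handle reaches every cell.
\end{enumerate}
A tester \emph{represents} $(c,c')$ if its pointer has an edge to the cell $c$, and it has an edge to the cell $c'$. By (3), every cell $c$ has a pointer, which is reached by some handle $h$. By (2), all testers of $h$ use this pointer. Since $h$ reaches every cell, each pair $(c,c')$ with $c'\neq c$ is represented by a tester of $h$.

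A tester representing $(c,c')$ reaches just the lines of $c$ and $c'$. So it satisfies $\exists^{\leq1}x_2(\ft(x_1,x_2)\wedge L(x_2))$ exactly when $c$ and $c'$ share their line of sort $L$. Unary predicates of $c$ and $c'$ can be copied to the tester along the unique edges in (2).

Let each cell bear a tile and two bits $i,j$. Call its lines in $H_i$, $H_{1-i}$, $V_j$ and $V_{1-j}$ its \emph{left}, \emph{right}, \emph{bottom} and \emph{top} lines. Say that $c'$ is a \emph{right neighbour} of $c$ if they have the same bottom line and the left line of $c'$ is the right line of $c$. Say that $c'$ is an \emph{upper neighbour} of $c$ if they have the same left line and the bottom line of $c'$ is the top line of $c$. No cell is its own neighbour. All these relations between $c$ and $c'$ are expressible at a tester representing $(c,c')$. Hence we can require:
\begin{enumerate}
\item[(4)] Cells with the same left line have the same right line. Cells with the same bottom line have the same top line.
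\item[(5)] The tiles of a cell and of any right (upper) neighbour are related by $\mathcal C_H$ (by $\mathcal C_V$).
\item[(6)] Every cell has a right and an upper neighbour.
\end{enumerate}
Here (4) and (5) are conditions on all testers, and (6) is secured by giving every handle edges to suitable testers.

In a model, choose a cell $c_{0,0}$, right neighbours $c_{p+1,0}$ of $c_{p,0}$, and upper neighbours $c_{p,q+1}$ of $c_{p,q}$. The left line of $c_{p,q}$ is independent of $q$, and by (4) so is its right line. By (4) and induction on $q$, its bottom and top lines are independent of $p$. So $c_{p+1,q}$ is a right neighbour of $c_{p,q}$, and (5) gives a tiling of $\N^2$.

Conversely, take a tiling of $\Z_k^2$. Doubling $k$ if necessary, assume it is even. Take lines $h_p$ of sort $H_{p\bmod2}$ and $v_q$ of sort $V_{q\bmod2}$, for $p,q\in\Z_k$. The cell $(p,q)$ bears its tile and the parities of $p$ and $q$, and has lines $h_p,h_{p+1},v_q,v_{q+1}$. Add a pointer and a handle for each cell, and a tester for each ordered pair $(c,c')$, attached to the handle and pointer of $c$ and to $c'$. Add two roots, with edges to all pointers and all handles respectively. This is a finite model. The theorem follows by inseparability.
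\end{proof}

Nor can the closure be allowed to depend on a parameter.

\begin{proposition}\label{p:param}
Let $\fe$ and $\ft$ be ternary, with $\ft(a,\cdot,\cdot)$ required to be the transitive closure of $\fe(a,\cdot,\cdot)$ for every $a$. Then satisfiability for $\FL^3$ is undecidable.
\end{proposition}
\begin{proof}
Satisfiability for equality-free $\FL^2$ with three transitive relations $r_1,r_2,r_3$ is undecidable~\cite{PT19}. Regard the $r_i$ as ordinary, and add the conjuncts $\exists x_1\forall x_2\forall x_3(\ft(x_1,x_2,x_3)\leftrightarrow r_i(x_2,x_3))$. These force the $r_i$ to be transitive. Conversely, they can be satisfied in any model with transitive $r_i$ and at least three elements, and we can ensure three elements by duplication.
\end{proof}

\section{Conclusions}

The finite model property of fluted logic with one transitive relation extends to one transitive closure. With $m\geq2$ variables, satisfiability and finite satisfiability are $m$-\NExp-complete, with or without equality. The logic with equality becomes undecidable if we add counting (Theorem~\ref{th:count}), a parameter in the closure (Proposition~\ref{p:param}), or a further transitive relation~\cite{PT19}.

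Our lower bound depends on the paths demanded by sentences such as~\eqref{eq:ex}, so it does not apply when $\ft$ is merely transitive. We do not know whether decidability extends to the closures of two nested relations $\fe_1\subseteq\fe_2$. There, an $\fe_1$-path may be demanded only for pairs joined by an $\fe_2$-path, and the sets $X(a)$ no longer record which paths must enter a region.

\begin{thebibliography}{99}
\bibitem{BK25} B.~Bednarczyk and E.~Kiero\'nski. Guarded fragments meet dynamic logic: the story of regular guards. arXiv:2509.09218, 2025.
\bibitem{BGG97} E.~B\"orger, E.~Gr\"adel and Y.~Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.
\bibitem{CV86} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Information and Control} 70, 1986.
\bibitem{GKV97} E.~Gr\"adel, P.~Kolaitis and M.~Vardi. On the decision problem for two-variable first-order logic. \emph{Bulletin of Symbolic Logic} 3, 1997.
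\bibitem{KM12} E.~Kiero\'nski and J.~Michaliszyn. Two-variable universal logic with transitive closure. In \emph{CSL}, 2012.
\bibitem{Lad77} R.~Ladner. The computational complexity of provability in systems of modal propositional logic. \emph{SIAM Journal on Computing} 6, 1977.
\bibitem{Mic09} J.~Michaliszyn. Decidability of the guarded fragment with the transitive closure. In \emph{ICALP}, 2009.
\bibitem{Mic26} J.~Michaliszyn. Satisfiability in two-variable logic with transitivity and transitive closure. arXiv:2612.26503, 2026.
\bibitem{PST19} I.~Pratt-Hartmann, W.~Szwast and L.~Tendera. The fluted fragment revisited. \emph{Journal of Symbolic Logic} 84, 2019.
\bibitem{PT19} I.~Pratt-Hartmann and L.~Tendera. The fluted fragment with transitivity. In \emph{MFCS}, 2019. Extended version: arXiv:1906.09131.
\bibitem{PT22} I.~Pratt-Hartmann and L.~Tendera. The fluted fragment with transitive relations. \emph{Annals of Pure and Applied Logic} 173, 2022. arXiv:2006.11169.
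\bibitem{PT23} I.~Pratt-Hartmann and L.~Tendera. Adding transitivity and counting to the fluted fragment. In \emph{CSL}, 2023.
\bibitem{Pur96} W.~C.~Purdy. Fluted formulas and the limits of decidability. \emph{Journal of Symbolic Logic} 61, 1996.
\bibitem{Qui69} W.~V.~Quine. On the limits of decision. In \emph{Proceedings of the 14th International Congress of Philosophy}, vol.~III, 1969.
\bibitem{ST18} W.~Szwast and L.~Tendera. On the satisfiability problem for fragments of the two-variable logic with one transitive relation. arXiv:1804.09447, 2018.
\end{thebibliography}

\end{document}
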